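\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Spectral theory of multi-Toeplitz operators]
{Spectral theory of multi-Toeplitz operators on full Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

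\begin{abstract}
The {\it multi-Toeplitz operators} on the full Fock space $F^2(H_n)$ are the bounded solutions of the Brown--Halmos equations
$$
R_i^*TR_j=\delta_{ij}T,\qquad i,j\in\{1,\ldots,n\},
$$
where $R_1,\ldots,R_n$ are the right creation operators. For $n\geq 2$, we determine all self-adjoint solutions up to unitary equivalence. A nonscalar self-adjoint operator is unitarily equivalent to a multi-Toeplitz operator if and only if it has uniform infinite multiplicity and the essential support of its absolutely continuous part is the convex hull of its spectrum. We also determine exactly which measures occur as the spectral measure of the vacuum vector.

The singular spectral type is therefore arbitrary, and both Rosenblum's absolute continuity theorem and Coburn's lemma fail for $n\geq 2$. By a separate construction, we show that Widom's connectedness theorem fails as well: there are noncommutative polynomials $p,q$ in the left creation operators such that $p(S)+q(S)^*$ has disconnected spectrum.
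\end{abstract}

\maketitle

\section*{Introduction}

The Toeplitz operators $T_\varphi$, $\varphi\in L^\infty(\TT)$, on the Hardy space $H^2$ are the bounded solutions of the equation $S^*TS=T$ of Brown and Halmos \cite{BH}, where $S$ is the unilateral shift. Four classical theorems describe their spectra with no regularity assumption on the symbol. For real nonconstant $\varphi$, Hartman and Wintner \cite{HW} showed that the spectrum is an interval containing no eigenvalues, and Rosenblum \cite{R1} showed that $T_\varphi$ is absolutely continuous. For arbitrary $\varphi\neq 0$, Coburn \cite{Co} showed that $T_\varphi$ or $T_\varphi^*$ is injective, and Widom \cite{W}, answering a question of Halmos, showed that the spectrum is connected. The multiplicity computations of Ismagilov \cite{I} and Rosenblum \cite{R2} complete the unitary classification in the self-adjoint case. See \cite{Dou} for an account of much of this theory.

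On the Bergman space, the Brown--Halmos type equation of Louhichi and Olofsson \cite{LO} singles out the harmonic symbols. For these, the spectrum is still an interval in the self-adjoint case \cite{MS}, but it can be disconnected in general \cite{SZ}.

The noncommutative theory is due to Popescu. He introduced the multi-Toeplitz operators on the full Fock space $F^2(H_n)$ and proved factorization theorems for positive ones \cite{Po1}, \cite{Po2}. He identified their symbols with the bounded free pluriharmonic functions \cite{Po3}, and extended the Brown--Halmos characterization to weighted Fock spaces and their tensor products \cite{Po4}. Multi-Toeplitz operators are a main tool in Kennedy's structure theory of isometric tuples \cite{Ken1}, \cite{Ken2}, and they serve as densities in the noncommutative measure theory of Jury and Martin \cite{JM}.

Much less is known about their spectra. For analytic symbols the classical picture persists: Davidson and Pitts \cite{DP} proved that a nonzero analytic multi-Toeplitz operator is injective and has connected spectrum. We know of no earlier work deciding whether the four theorems above hold for general multi-Toeplitz operators. In this paper we decide all four questions, and we solve the inverse spectral problem in the self-adjoint case. Throughout, $n\geq 2$.

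Section 1 fixes the notation and collects some facts about Cauchy transforms $G_\mu(z)=\int(t-z)^{-1}d\mu(t)$.

In Section 2, we find the restrictions that the Brown--Halmos equations impose on a nonscalar self-adjoint operator $T$. Let $\mu$ be the spectral measure of the vacuum vector, and let $[a,b]$ be the convex hull of its support. We prove (Theorem \ref{direct}) that
\begin{enumerate}
\item[(A1)] the density of $\mu$ is strictly positive almost everywhere on $[a,b]$;
\item[(A2)] the measure representing the Herglotz function $-1/G_\mu$ is absolutely continuous;
\end{enumerate}
and that $T$ is unitarily equivalent to multiplication by $x$ on $L^2(\mu)\otimes\ell^2$. In particular, the spectrum is an interval. We extend this last conclusion to the weighted multi-Toeplitz operators of \cite{Po4} associated with a single hyperball.

In Section 3, we prove that there are no other restrictions. Every compactly supported probability measure with the properties (A1) and (A2) occurs (Theorem \ref{inverse}). This gives the classification (Theorem \ref{class}): up to unitary equivalence, the nonscalar self-adjoint multi-Toeplitz operators are exactly the operators of multiplication by $x$ on the spaces
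$$
L^2\big([a,b],\,dx+d\nu\big)\otimes \ell^2,
$$
where $a<b$ and $\nu\geq 0$ is an {\it arbitrary} finite singular measure on $[a,b]$. Thus a multi-Toeplitz operator can have singular continuous spectrum or a dense set of eigenvalues, and a nonzero positive one can have a kernel.

In Section 4, which is independent of Section 3, we construct a multi-Toeplitz operator with polynomial symbol whose spectrum is disconnected (Theorem \ref{widom}).

Some ideas come from other settings. Reducing an inverse spectral problem to the asymptotic stability of a contraction obtained from a rank one perturbation is the strategy used for Hankel operators by Megretskii, Peller and Treil \cite{MPT}, and by G\'erard, Pushnitski and Treil \cite{GPT}. Here a single contraction does not suffice. We prove stability for a nonstationary product of contractions, and we use two noncommuting creation operators to build a clock which selects its factors. The equations in Section 4 are complex versions of the Green function recursions for trees of finite cone type \cite{KLW} and of the quadratic vector equations of \cite{AEK}.

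\section{Multi-Toeplitz operators and Cauchy transforms}

This section contains the notation and the standard facts used in the sequel.

Let $\FF_n^+$ be the set of words in the letters $g_1,\ldots,g_n$. The full Fock space $F^2:=F^2(H_n)$ has an orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$. The empty word gives the {\it vacuum vector} $\Omega$, and finite linear combinations of the $e_\alpha$ are called polynomials. The creation operators are $S_ie_\alpha:=e_{g_i\alpha}$ and $R_ie_\alpha:=e_{\alpha g_i}$. For $\alpha=g_{i_1}\cdots g_{i_k}$ we put $R_\alpha:=R_{i_1}\cdots R_{i_k}$. An operator $T\in B(F^2)$ is {\it multi-Toeplitz} if
\begin{equation}\label{BH}
R_i^*TR_j=\delta_{ij}T,\qquad i,j\in\{1,\ldots,n\}.
\end{equation}
Examples are the operators $p(S)+q(S)^*$, where $p,q$ are noncommutative polynomials; these are said to have {\it polynomial symbol}. Since $I-\sum_jR_jR_j^*$ is the projection onto $\CC\Omega$, equation \eqref{BH} gives
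\begin{equation}\label{comm}
R_i^*T=TR_i^*+\ip{\,\cdot\,}{\Omega}p_i,\qquad p_i:=R_i^*T\Omega .
\end{equation}
If $T=T^*$ has spectral resolution $E$, we write $\mu_h:=\ip{E(\cdot)h}{h}$ and call $\mu_\Omega$ the {\it vacuum distribution} of $T$.

The isometry $S_1$ is a unilateral shift, so $F^2$ can be identified with $H^2\otimes\ker S_1^*$. Let $\Pi(X):=X\otimes I$ for $X\in B(H^2)$. If $f\in H^\infty$, then $f(S_1)=\Pi(T_f)$ commutes with every $R_i$. The isometries
$$
V_j:=S_2S_1^jS_2,\qquad j\geq 1,
$$
have mutually orthogonal ranges contained in $\ker S_1^*$. Hence
\begin{equation}\label{V}
V_j^*\Pi(X)V_l=\delta_{jl}\ip{X1}{1}I,\qquad X\in B(H^2).
\end{equation}

For a compactly supported complex measure $\nu$ on $\RR$, set $G_\nu(z):=\int(t-z)^{-1}d\nu(t)$. We use the following classical facts (see \cite{AD}, \cite{CMR}, \cite{Si}). The terms ``a.e.'' and ``in measure'' always refer to Lebesgue measure.
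\begin{enumerate}
\item[(F1)] The limits $G_\nu^\pm(x):=G_\nu(x\pm i0)$ exist a.e., and $G_\nu^+-G_\nu^-=2\pi i\,d\nu/dx$. If $\nu_k\to\nu$ in total variation, then $G_{\nu_k}^\pm\to G_\nu^\pm$ in measure.
\item[(F2)] If $\nu\geq 0$, its singular part is carried by the set of those $x$ for which $\im G_\nu(x+iy)\to\infty$ as $y\downarrow 0$.
\item[(F3)] If $\nu$ is a probability measure on $[a,b]$, then $G_\nu^+\neq 0$ a.e., and the {\it phase} $\vartheta_\nu:=\arg G_\nu^+\in[0,\pi]$ satisfies
$$
G_\nu(z)=\frac1{b-z}\exp\left(\frac1\pi\int_a^b\frac{\vartheta_\nu(t)}{t-z}\,dt\right).
$$
\end{enumerate}

Let $A$ be a bounded self-adjoint operator and $e$ a unit vector with spectral measure $\mu$. Denote by $A_0$ the compression of $A$ to $e^\perp$, and by $h_0$ the projection of a vector $h$ onto $e^\perp$. Put $F_h(z):=\ip{(A-z)^{-1}h}{e}$ for $z\notin\RR$. The vector $k:=(A-z)^{-1}\big(h-G_\mu(z)^{-1}F_h(z)e\big)$ is orthogonal to $e$ and satisfies $(A_0-z)k=h_0$. Pairing it with $h$ gives Krein's formula
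\begin{equation}\label{Krein}
\ip{(A-z)^{-1}h}{h}=\ip{(A_0-z)^{-1}h_0}{h_0}+\frac{F_h(z)\overline{F_h(\bar z)}}{G_\mu(z)}.
\end{equation}
Let $\widehat\mu$ be the spectral measure of the vector $(Ae)_0$ for $A_0$. The Schur complement formula reads
\begin{equation}\label{Schur}
-\frac1{G_\mu(z)}=z-\int t\,d\mu(t)+G_{\widehat\mu}(z).
\end{equation}
Thus $\widehat\mu$ depends only on $\mu$. It is supported in the convex hull of the support of $\mu$, and its density is $|G_\mu^+|^{-2}d\mu/dx$.

\begin{definition}
Let $\mu$ be a probability measure whose support has convex hull $[a,b]$, where $a<b$. We call $\mu$ admissible if
\begin{enumerate}
\item[(A1)] $d\mu/dx>0$ a.e. on $[a,b]$;
\item[(A2)] $\widehat\mu$ is absolutely continuous.
\end{enumerate}
\end{definition}

\section{Spectral structure of self-adjoint multi-Toeplitz operators}

In this section, we show that vacuum distributions are admissible and determine the operator up to unitary equivalence. We then consider polynomial symbols and weighted operators.

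We will use the fact that a bounded operator intertwining two self-adjoint operators also intertwines their spectral projections.

\begin{lemma}\label{sep}
Let $T$ be a self-adjoint multi-Toeplitz operator and $\Delta\subset\RR$ a Borel set. If $\mu_\Omega(\Delta)=0$, then $E(\Delta)=0$.
\end{lemma}

\begin{proof}
The subspace $\cM:=E(\Delta)F^2$ is orthogonal to $\Omega$. By \eqref{comm}, $R_i^*|_\cM$ intertwines $T|_\cM$ with $T$, so $R_i^*\cM\subset\cM$. Hence $\cM$ is orthogonal to all the vectors $R_\alpha\Omega$, and $\cM=\{0\}$.
\end{proof}

\begin{theorem}\label{direct}
Let $T$ be a nonscalar self-adjoint multi-Toeplitz operator. Then its vacuum distribution $\mu$ is admissible, and $T$ is unitarily equivalent to multiplication by $x$ on $L^2(\mu)\otimes\ell^2$. In particular, $\sigma(T)$ is an interval.
\end{theorem}

\begin{proof}
By Lemma \ref{sep}, $\mu$ is a scalar spectral measure for $T$. So the convex hull $[a,b]$ of its support is nondegenerate. By \eqref{BH}, the row $[R_1\ \cdots\ R_n]$ implements a unitary equivalence between the $n$-fold direct sum $T^{(n)}$ and the compression $T_0$ of $T$ to $\Omega^\perp$.

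We begin with (A2). We have $\widehat\mu=\sum_i\mu_{p_i}\ll\mu$, so the singular part of $\widehat\mu$ is absolutely continuous with respect to that of $\mu$. By (F2) and \eqref{Schur}, the former is carried by the set where $G_\mu(x+iy)\to 0$, and the latter by the set where $|G_\mu(x+iy)|\to\infty$. These sets are disjoint. Hence $\widehat\mu$ has no singular part.

To prove (A1), let $Z$ be the subset of $[a,b]$ on which $d\mu/dx=0$. Formula \eqref{Krein}, with $A=T$ and $e=\Omega$, becomes
$$
G_{\mu_h}(z)=\sum_{i=1}^nG_{\mu_{R_i^*h}}(z)+\frac{F_h(z)\overline{F_h(\bar z)}}{G_\mu(z)}.
$$
If $h$ is a polynomial, iteration ends after finitely many steps and gives
$$
G_\mu(z)G_{\mu_h}(z)=\sum_{\alpha\in\FF_n^+}F_{R_\alpha^*h}(z)\overline{F_{R_\alpha^*h}(\bar z)}.
$$
Each $F_{R_\alpha^*h}$ is the Cauchy transform of a measure absolutely continuous with respect to $\mu$. By (F1), its two boundary values coincide a.e. on $Z$. Therefore
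\begin{equation}\label{sign}
G_\mu^+G_{\mu_h}^+\geq 0\qquad\text{a.e. on }Z.
\end{equation}
The map $h\mapsto\mu_h$ is continuous in total variation, so (F1) extends \eqref{sign} to every $h\in F^2$.

Suppose that $Z$ has positive measure. Choose $a<c<d<b$ such that $Z\cap(c,d)$ has positive measure, and take nonzero vectors $h\in E([a,c])F^2$ and $h'\in E([d,b])F^2$. On $(c,d)$ we have $G_{\mu_h}<0<G_{\mu_{h'}}$. By \eqref{sign}, $G_\mu^+=0$ a.e. on $Z\cap(c,d)$, contrary to (F3). This proves (A1).

It remains to compute the multiplicity. The operator $T$ is a finite rank perturbation of $0\oplus T_0$. By the Kato--Rosenblum theorem \cite{Ka}, the absolutely continuous parts of $T$ and $T^{(n)}$ are unitarily equivalent. As $n\geq 2$, their multiplicity is infinite wherever it is nonzero.

Let $\cH_s$ be the singular subspace of $T$. By (A2), each $p_i$ is orthogonal to $\cH_s$. The adjoint of \eqref{comm} then shows that $TR_i=R_iT$ on $\cH_s$, and consequently
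\begin{equation}\label{Hs}
R_i\cH_s\subset\cH_s,\qquad i\in\{1,\ldots,n\}.
\end{equation}
Thus $T|_{\cH_s}$ commutes with two isometries having orthogonal ranges, so it too has uniform infinite multiplicity.
\end{proof}

\begin{corollary}\label{poly}
A nonscalar self-adjoint multi-Toeplitz operator with polynomial symbol is purely absolutely continuous.
\end{corollary}

\begin{proof}
By \eqref{Hs}, the subspace $\cH_s^\perp$ is invariant under each $R_i^*$. It contains the polynomials $p_i$, which are not all zero because $\mu$ is not a point mass. Applying a suitable $R_\alpha^*$ to a nonzero $p_i$ gives a nonzero multiple of $\Omega$. Hence $\Omega\perp\cH_s$, and Lemma \ref{sep} gives $\cH_s=\{0\}$.
\end{proof}

Fix an integer $m\geq 1$, and set $b_k:=\binom{k+m-1}{m-1}$ and $\tau(k,l):=(b_{\min(k,l)}/b_{\max(k,l)})^{1/2}$. Following \cite{Po4}, we call $T\in B(F^2)$ {\it weighted multi-Toeplitz} if
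$$
\ip{Te_\gamma}{e_\omega}=\tau(|\omega|,|\gamma|)\,t_{\omega,\gamma},
$$
where $t_{\beta\gamma,\gamma}$ and $t_{\gamma,\beta\gamma}$ depend only on $\beta$, and all other entries $t_{\omega,\gamma}$ vanish. For $m=1$ this is \eqref{BH}. If $|\alpha|=|\beta|=k$, then $R_\alpha^*TR_\beta=\delta_{\alpha\beta}T_k$, where $T_k$ has entries $\tau(|\omega|+k,|\gamma|+k)t_{\omega,\gamma}$. These weights are at most $1$ and tend to $1$. So $T_k$ converges strongly to a multi-Toeplitz operator $T_\infty$ with entries $t_{\omega,\gamma}$.

\begin{proposition}\label{weighted}
If $T$ is a weighted multi-Toeplitz operator, then $\sigma(T_\infty)\subset\sigma_e(T)$. If $T=T^*$, then $\sigma(T)=\sigma_e(T)=\sigma(T_\infty)$, and this set is an interval.
\end{proposition}

\begin{proof}
Let $v$ be a unit vector. There are fewer than $n^k$ words of length less than $k$. Hence there is a unit vector $v_k=\sum_{|\alpha|=k}c_\alpha R_\alpha v$ such that $Tv_k$ is orthogonal to all those words. Then $v_k\to 0$ weakly, and
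$$
\|(T-\lambda)v_k\|=\|(T_k-\lambda)v\|\to\|(T_\infty-\lambda)v\|.
$$
So approximate eigenvalues of $T_\infty$ lie in $\sigma_e(T)$. Applying this also to $T^*$ proves the first assertion.

The kernel $\tau(k,l)=\exp(-\frac12|\log b_k-\log b_l|)$ is positive definite and equals $1$ on the diagonal. Thus $T$ is the image of $T_\infty$ under a unital positive Schur multiplier. If $T=T^*$, it follows that $\sigma(T)$ lies in the convex hull of $\sigma(T_\infty)$, which equals $\sigma(T_\infty)$ by Theorem \ref{direct}.
\end{proof}

\section{The inverse spectral problem}

In this section, we realize every admissible measure as a vacuum distribution and deduce the classification theorem.

Fix an admissible measure $\mu$ on $[a,b]$, with density $w$, Cauchy transform $G$ and phase $\vartheta$. By (A1), $0<\vartheta<\pi$ a.e. on $[a,b]$. Write $L:=L^2(\mu)=L_a\oplus L_s$ for the splitting into absolutely continuous and singular parts, and $f=f_a+f_s$ accordingly. Let $M$ be multiplication by $x$ on $L$, and let $\one\in L$ be the constant function. Unimodular measurable functions on $[a,b]$ act on $L_a$ by multiplication, and we let them act as the identity on $L_s$.

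Our basic operator is built from the normalized Cauchy transform (see \cite{CMR}):
\begin{equation}\label{B}
Bf:=f_a-\frac{G_{f\mu}^+}{G^+}\quad\text{a.e. on }[a,b],\qquad f\in L.
\end{equation}

\begin{lemma}\label{lemB}
The map $B$ is a partial isometry with kernel $\CC\one$ and range $L_a$. Moreover,
\begin{equation}\label{BM}
BM=MB+\ip{\,\cdot\,}{\one}p,\qquad p:=-1/G^+\in L_a.
\end{equation}
\end{lemma}

\begin{proof}
By (A2), $d\widehat\mu=|G^+|^{-2}w\,dx$. In particular, $p\in L_a$. For $z\notin\RR$, let $r_z(t):=(t-z)^{-1}$. Partial fractions give $Br_z=G(z)r_z/G^+$. Using \eqref{Schur}, we obtain for $z\neq\zeta$
$$
\ip{Br_z}{Br_{\bar\zeta}}=G(z)G(\zeta)\frac{G_{\widehat\mu}(z)-G_{\widehat\mu}(\zeta)}{z-\zeta}
=\frac{G(z)-G(\zeta)}{z-\zeta}-G(z)G(\zeta).
$$
The right-hand side equals $\ip{r_z}{r_{\bar\zeta}}-\ip{r_z}{\one}\ip{\one}{r_{\bar\zeta}}$. So $\|Bf\|^2=\|f\|^2-|\ip{f}{\one}|^2$ on the span of the $r_z$, which is dense in $L$. By (F1) and (A1), the continuous extension of $B$ from this span is still given by \eqref{B}. The range is $L_a$ because the $r_z$ also span a dense subspace of $L^2(\widehat\mu)$. Finally, \eqref{BM} follows from $G_{(Mf)\mu}(z)=zG_{f\mu}(z)+\ip{f}{\one}$.
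\end{proof}

The next result is the analytic core of the proof. It says that any vector can be driven to zero by alternating $B$ with suitable changes of phase.

\begin{proposition}\label{absorb}
For every $f\in L_a$ and $\epsilon>0$, there are unimodular functions $u,u_0$ and an integer $k$ such that $\|(uB)^ku_0f\|<\epsilon$.
\end{proposition}

\begin{proof}
We may assume that $\|f\|=1$. Let $0<r<1$, let $\omega$ be a unimodular function to be chosen later, and put $u:=e^{i\vartheta}\bar\omega$. Define
$$
v:=(I-rB^*\bar u)^{-1}\one\in L.
$$
Since $v=\one+rB^*\bar uv$ and $BB^*$ is the projection onto $L_a$, we have
\begin{equation}\label{eig}
uBv=rv_a,\qquad (1-r^2)\|v_a\|^2+\|v_s\|^2=1.
\end{equation}
Consequently,
$$
\nu_r:=|v|^2\mu-|Bv|^2\mu=(1-r^2)|v_a|^2w\,dx+|v_s|^2\mu
$$
is a probability measure on $[a,b]$.

We compute its phase. By Lemma \ref{lemB}, $B$ implements a unitary equivalence between the compression of $M$ to $\one^\perp$ and $M|_{L_a}$. So \eqref{Krein} gives
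$$
G_{\nu_r}(z)=\frac{G_{v\mu}(z)\overline{G_{v\mu}(\bar z)}}{G(z)}.
$$
By \eqref{B} and \eqref{eig}, $G_{v\mu}^+=G^+(1-r\omega e^{-i\vartheta})v_a$ a.e. on $[a,b]$. By (F1), $G_{v\mu}^+-G_{v\mu}^-=(G^+-G^-)v_a$. As $G^+=e^{2i\vartheta}G^-$, it follows that $G_{v\mu}^-=G^-(1-r\omega e^{i\vartheta})v_a$. Hence, a.e. on $[a,b]$,
\begin{align*}
G_{\nu_r}^+&=G^+|v_a|^2(1-r\omega e^{-i\vartheta})(1-r\bar\omega e^{-i\vartheta})\\
&=|G^+||v_a|^2\big[(1+r^2)\cos\vartheta-2r\re\omega+i(1-r^2)\sin\vartheta\big].
\end{align*}
By (F3), $v_a\neq 0$ a.e., and the phase of $\nu_r$ is given by
\begin{equation}\label{cot}
\cot\vartheta_{\nu_r}=\frac{(1+r^2)\cos\vartheta-2r\re\omega}{(1-r^2)\sin\vartheta}.
\end{equation}

As $\re\omega(x)$ runs through $[-1,1]$, the angle determined by \eqref{cot} runs through a compact interval $I_r(x)\subset(0,\pi)$. Since $0<\vartheta(x)<\pi$, the endpoints of $I_r(x)$ tend to $0$ and $\pi$ as $r\to 1$. Let $\nu:=|f|^2w\,dx$. Choose $\omega=\omega_r$ measurably so that $\vartheta_{\nu_r}(x)$ is the point of $I_r(x)$ nearest to $\vartheta_\nu(x)$. Then $\vartheta_{\nu_r}\to\vartheta_\nu$ in $L^1[a,b]$ as $r\to 1$. By (F3) and (F1), the densities of the $\nu_r$ converge in measure to that of $\nu$. They have integral at most $1$, and their limit has integral $1$, so by Scheff\'e's lemma they converge in $L^1$. Therefore
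\begin{equation}\label{close}
\big\|\,|f|-\sqrt{1-r^2}\,|v_a|\,\big\|\to 0\quad\text{and}\quad\|v_s\|\to 0\qquad\text{as }r\to 1.
\end{equation}

Now fix $r$ and put $d_k:=r^kv_a-(uB)^kv_a\in L_a$. Then $d_0=0$, and \eqref{eig} gives $d_{k+1}=uB(d_k+r^kv_s)$. As $d_k\perp v_s$, we get $\|d_{k+1}\|^2\leq\|d_k\|^2+r^{2k}\|v_s\|^2$. Hence
$$
\limsup_{k\to\infty}\sqrt{1-r^2}\,\|(uB)^kv_a\|\leq\|v_s\|.
$$
Choose $u_0$ so that $u_0f=|f|v_a/|v_a|$. Then
$$
\limsup_{k\to\infty}\|(uB)^ku_0f\|\leq\big\|\,|f|-\sqrt{1-r^2}\,|v_a|\,\big\|+\|v_s\|.
$$
By \eqref{close}, this is less than $\epsilon$ when $r$ is close to $1$.
\end{proof}

\begin{corollary}\label{seq}
There are unimodular functions $u_1,u_2,\ldots$ such that, for every $j\geq 1$,
$$
\text{\rm SOT-}\lim_{k\to\infty}(u_kB)(u_{k-1}B)\cdots(u_jB)=0.
$$
\end{corollary}

\begin{proof}
List the pairs $(j,f)$, with $j\geq 1$ and $f$ in a countable dense subset of $L$, so that each occurs infinitely often. At step $l$, let $(j,f)$ be the current pair and let $u_1,\ldots,u_N$ be the functions already chosen. Appending constants if necessary, assume that $N\geq j$. Apply Proposition \ref{absorb} to $B(u_NB)\cdots(u_jB)f$ with $\epsilon=1/l$, and append $u_0$ followed by $k$ copies of $u$. Since all the factors are contractions, the resulting sequence has the required property.
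\end{proof}

Next we construct the clock that will run through this sequence. This is where the construction needs $n\geq 2$.

\begin{lemma}\label{clock}
There are operators $D_1,D_2,\ldots\in B(F^2)$ commuting with $R_1,\ldots,R_n$ and having the following properties.
\begin{enumerate}
\item[(i)] The ranges of the $D_j$ are orthogonal to each other and to $\Omega$, and $\sum_jD_j^*D_j=I$ strongly.
\item[(ii)] The vectors $D_{j_k}\cdots D_{j_1}\Omega$ associated with distinct finite sequences $(j_1,\ldots,j_k)$, $k\geq 0$, are mutually orthogonal.
\item[(iii)] The numbers $\|D_{j_k}\cdots D_{j_1}\Omega\|^2$ are the finite dimensional distributions of a Markov chain $(j_k)_{k\geq 1}$. Almost surely, $j_{k+1}=j_k+1$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $\TT$, up to a null set, into arcs $J_1,J_2,\ldots$, where $J_l$ has normalized measure $2^{-l}$. Choose bounded outer functions $\chi_j,\xi_j$ with
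$$
|\chi_j|^2=(1-2^{-l})\delta_{jl}+2^{-l-j}\ \text{ on }J_l,\qquad
|\xi_j|^2=(1-2^{-j})2^{j+1}1_{J_{j+1}}+2^{-j}.
$$
They exist because the logarithms of these moduli are integrable. We have $\sum_j|\chi_j|^2=1$ a.e. and $\|\xi_j\|_2=1$. Set
$$
D_j:=\xi_j(S_1)V_j\chi_j(S_1).
$$
By \eqref{V}, for $\varphi\in L^\infty(\TT)$,
\begin{equation}\label{D}
D_j^*\Pi(T_\varphi)D_l=\delta_{jl}\left(\int_\TT\varphi|\xi_j|^2\right)\Pi(T_{|\chi_j|^2}).
\end{equation}
Taking $\varphi=1$, and noting that $D_j^*\Omega=0$, we get (i).

The vector $D_{j_k}\cdots D_{j_1}\Omega$ is supported on words of the form
$$
g_1^{l_k}\,(g_2g_1^{j_k}g_2)\,g_1^{l_{k-1}}\cdots g_1^{l_1}\,(g_2g_1^{j_1}g_2)\,g_1^{l_0}.
$$
Such a word determines $k$ and $j_1,\ldots,j_k$. This proves (ii).

Iteration of \eqref{D} gives
$$
\|D_{j_k}\cdots D_{j_1}\Omega\|^2=\|\chi_{j_1}\|_2^2\,P(j_1,j_2)\cdots P(j_{k-1},j_k),\qquad P(j,l):=\|\chi_l\xi_j\|_2^2.
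$$
Here $P$ is a stochastic matrix with $P(j,j+1)\geq(1-2^{-j})(1-2^{-j-1})$. So, from any state, the chain increases by one at every future step with probability at least $\prod_{j\geq 1}P(j,j+1)>0$. By the strong Markov property, it almost surely makes only finitely many steps of any other kind.
\end{proof}

We can now prove the converse of Theorem \ref{direct}.

\begin{theorem}\label{inverse}
Let $n\geq 2$, and let $\mu$ be a compactly supported probability measure on $\RR$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ is the vacuum distribution of a self-adjoint multi-Toeplitz operator on $F^2(H_n)$.
\item[(ii)] $\mu$ is a point mass or is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Point masses correspond to scalar operators. In view of Theorem \ref{direct}, it remains to realize an admissible $\mu$. We first solve the Brown--Halmos equations for an auxiliary row isometry, and then show that this row isometry is unitarily equivalent to $[R_1\ \cdots\ R_n]$.

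On $L\otimes F^2$, write $M$ for $M\otimes I$ and $R_i$ for $I\otimes R_i$. Let $P_0$ be the projection onto $L\otimes\Omega$. With $u_j$ as in Corollary \ref{seq} and $D_j$ as in Lemma \ref{clock}, put
$$
C:=\sum_{j\geq 1}u_j\otimes D_j,\qquad {\bf B}:=C(B\otimes I).
$$
By Lemma \ref{clock}(i), the series converges strongly to an isometry with $P_0C=0$. It commutes with $M$ and with each $R_i$. Let
$$
\cN:=C(L_a\otimes F^2),\qquad \cH:=(L\otimes F^2)\ominus\cN,\qquad \Omega':=\one\otimes\Omega.
$$
Then $\cH$ reduces $M$ and contains $L\otimes\Omega$. The spectral measure of $\Omega'$ for the self-adjoint operator $A:=M|_\cH$ is $\mu$.

The space $(I-P_0)(L\otimes F^2)$ has the two orthogonal decompositions
$$
\bigoplus_iR_i\cH\ \oplus\ \bigoplus_iR_i\cN
\qquad\text{and}\qquad
(I-P_0)\cH\ \oplus\ C(L_a\otimes\Omega)\ \oplus\ \bigoplus_iR_i\cN.
$$
Comparing them and using Lemma \ref{lemB}, we see that
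$$
Yh:=(I-P_0)h+{\bf B}P_0h,\qquad h\in\cH,
$$
defines a partial isometry with kernel $\CC\Omega'$ and range $\bigoplus_iR_i\cH$. Thus the operators $Y_i:=R_i^*Y$ map $\cH$ into itself and satisfy
$$
Y_iY_j^*=\delta_{ij}I,\qquad \sum_iY_i^*Y_i=I-\ip{\,\cdot\,}{\Omega'}\Omega'.
$$
By \eqref{BM}, $Y_iA=AY_i+\ip{\,\cdot\,}{\Omega'}R_i^*C(p\otimes\Omega)$. Since $Y_j\Omega'=0$, we obtain
\begin{equation}\label{BH2}
Y_iAY_j^*=\delta_{ij}A.
\end{equation}

The vectors $Y_{i_1}^*\cdots Y_{i_k}^*\Omega'$, $k\geq 0$, are orthonormal. So there is a coisometry $U:\cH\to F^2$ whose adjoint sends $R_{i_1}\cdots R_{i_k}\Omega$ to $Y_{i_1}^*\cdots Y_{i_k}^*\Omega'$. It satisfies
\begin{equation}\label{U}
\ip{Uh}{\Omega}=\ip{h}{\Omega'},\qquad R_i^*U=UY_i,
\end{equation}
and these relations determine all the coefficients of $Uh$. If $U$ is injective, then \eqref{BH2} shows that $UAU^*$ is a multi-Toeplitz operator with vacuum distribution $\mu$. So it suffices to prove that $\ker U=\{0\}$.

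Define $\Gamma:L\otimes F^2\to F^2$ by $\Gamma(f\otimes h):=\ip{f}{\one}h$. We claim that
\begin{equation}\label{series}
Uh=\sum_{k\geq 0}\Gamma{\bf B}^kh,\qquad h\in\cH,
\end{equation}
coefficientwise. Each coefficient is a finite sum, because ${\bf B}$ commutes with the $R_i$ and $P_0{\bf B}=0$. The same two properties give $R_i^*{\bf B}={\bf B}R_i^*+R_i^*{\bf B}P_0$, and hence
$$
R_i^*{\bf B}^k={\bf B}^kR_i^*+{\bf B}^{k-1}R_i^*{\bf B}P_0,\qquad k\geq 1.
$$
Since $Y_i=R_i^*+R_i^*{\bf B}P_0$ on $\cH$, summation over $k$ shows that the right-hand side of \eqref{series} satisfies \eqref{U}. This proves the claim.

Now take $h=f\otimes\Omega$. Then
$$
{\bf B}^kh=\sum_{j_1,\ldots,j_k}(u_{j_k}B)\cdots(u_{j_1}B)f\otimes D_{j_k}\cdots D_{j_1}\Omega.
$$
By Lemma \ref{clock}, the terms are orthogonal and
$$
\|{\bf B}^kh\|^2={\mathbb E}\,\|(u_{j_k}B)\cdots(u_{j_1}B)f\|^2,
$$
where the expectation is over the Markov chain. By Lemma \ref{clock}(iii) and Corollary \ref{seq}, the integrand tends to zero almost surely. It is bounded by $\|f\|^2$, so ${\bf B}^kh\to 0$.

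By Lemma \ref{clock}(ii), the vectors $\Gamma{\bf B}^kh$, $k\geq 0$, are mutually orthogonal. Also ${\bf B}^*{\bf B}=I-\Gamma^*\Gamma$. Therefore
$$
\|Uh\|^2=\sum_{k\geq 0}\|\Gamma{\bf B}^kh\|^2=\sum_{k\geq 0}\big(\|{\bf B}^kh\|^2-\|{\bf B}^{k+1}h\|^2\big)=\|h\|^2.
$$
Thus the partial isometry $U$ is isometric on $L\otimes\Omega$, which means that $P_0$ vanishes on $\ker U$. Hence $Y_i=R_i^*$ on $\ker U$. By \eqref{U}, $\ker U$ is invariant under the $Y_i$. So every $h\in\ker U$ satisfies $P_0R_\alpha^*h=0$ for all $\alpha$, and $h=0$.
\end{proof}

\begin{theorem}\label{class}
Let $n\geq 2$, and let $A$ be a nonscalar bounded self-adjoint operator on a separable Hilbert space. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $A$ is unitarily equivalent to a multi-Toeplitz operator on $F^2(H_n)$.
\item[(ii)] There are $a<b$ and a finite singular measure $\nu\geq 0$ on $[a,b]$, possibly zero, such that $A$ is unitarily equivalent to multiplication by $x$ on $L^2([a,b],dx+d\nu)\otimes\ell^2$.
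\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{direct} shows that (i) implies (ii). Assume (ii), and let $\mu$ be the probability measure on $[a,b]$ proportional to $dx+d\nu$. Clearly (A1) holds. The Poisson integral of Lebesgue measure on $[a,b]$ is bounded below for $x\in[a,b]$ and $0<y<b-a$, and hence so is $\im G_\mu(x+iy)$. By \eqref{Schur}, $G_{\widehat\mu}$ is bounded in this region. So (F2) gives (A2). By Theorem \ref{inverse}, $\mu$ is the vacuum distribution of a multi-Toeplitz operator, and by Theorem \ref{direct} this operator is unitarily equivalent to $A$.
\end{proof}

\begin{corollary}
Let $n\geq 2$. On $F^2(H_n)$ there exist
\begin{enumerate}
\item[(i)] a nonzero positive multi-Toeplitz operator with nontrivial kernel;
\item[(ii)] a self-adjoint multi-Toeplitz operator with spectrum $[0,1]$ whose eigenvalues form any prescribed countable subset of $[0,1]$;
\item[(iii)] a self-adjoint multi-Toeplitz operator with nonempty singular continuous spectrum.
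\end{enumerate}
\end{corollary}

By Corollary \ref{poly}, an operator with singular spectrum as above cannot have a polynomial symbol.

\section{Multi-Toeplitz operators with disconnected spectrum}

In this section, we construct a multi-Toeplitz operator whose spectrum is split by the unit circle. We first produce a finite system of Green function equations with a stable solution on the circle that does not extend analytically to the disc. We then encode this system in an operator with polynomial symbol.

Let $A(\DD)$ be the disc algebra, viewed as a subalgebra of $C(\TT)$, and let $\rho(\cdot)$ denote the spectral radius. For a finite set $X$ and coefficients $\phi_x,s_{xy}\in A(\DD)$, consider the system
\begin{equation}\label{sys}
\frac1{\gamma_x}=\phi_x-\sum_{y\in X}s_{xy}\gamma_y,\qquad x\in X,
\end{equation}
for nonvanishing functions $\gamma_x\in C(\TT)$. Its {\it stability matrix} is $N(\lambda):=\big[\,|\gamma_x(\lambda)|^2|s_{xy}(\lambda)|\,\big]_{x,y}$. The solution is {\it stable} if $\rho(N(\lambda))<1$ for all $\lambda\in\TT$.

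A solution is a fixed point of the map $m\mapsto\big((\phi_x-\sum_ys_{xy}m_y)^{-1}\big)_x$. The derivative of this map at $\gamma$ is dominated entrywise by $N$. So the following lemma applies to stable solutions.

\begin{lemma}\label{pers}
Let $\gamma:\TT\to\CC^d$ be continuous. Let $\Phi$ and $\Phi_k$ be continuous $\CC^d$-valued maps on a tube $\{(\lambda,m):\lambda\in\TT,\ |m-\gamma(\lambda)|<\delta\}$, holomorphic in $m$, with $\Phi_k\to\Phi$ uniformly. Assume that $\Phi(\lambda,\gamma(\lambda))=\gamma(\lambda)$ and that $J(\lambda):=\partial_m\Phi(\lambda,\gamma(\lambda))$ has spectral radius less than $1$ for all $\lambda$. Then, for large $k$, there are continuous maps $\gamma^{(k)}$ with $\Phi_k(\lambda,\gamma^{(k)}(\lambda))=\gamma^{(k)}(\lambda)$, and $\gamma^{(k)}\to\gamma$ uniformly.
\end{lemma}

\begin{proof}
Consider the map $m\mapsto m+(I-J(\lambda))^{-1}(\Phi_k(\lambda,m)-m)$. By Cauchy's estimates, for large $k$ it has Lipschitz constant at most $1/2$ on a ball of fixed radius about $\gamma(\lambda)$. It moves the center by $o(1)$, uniformly in $\lambda$. The contraction principle now applies.
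\end{proof}

\begin{lemma}\label{seed}
There is a system \eqref{sys} with a solution $\gamma$ such that
\begin{enumerate}
\item[(i)] $\rho(N(\lambda))<1/2$ for all $\lambda\in\TT$;
\item[(ii)] each $\gamma_x$ takes its values in an open half-plane bounded by a line through $0$;
\item[(iii)] for some index $o\in X$, we have $\re\gamma_o>0$ and $\gamma_o\notin A(\DD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J\subset\TT$ be a proper closed arc. We first find $y\in C^\infty(\TT)$ and $f\in A(\DD)\cap C^\infty(\TT)$ such that $y=f$ on $J$ and $y(e^{it})=e^{-i\eta(t)}$, with $\eta$ real and $\eta'>0$.

Take a smooth function $\chi$ equal to $1$ on $J$ and supported in a larger proper arc. Fix a branch of $\log\lambda$ near that arc. By Runge's theorem, there are polynomials $\ell$ for which $h:=\chi(\ell+\log\lambda)$ is arbitrarily small in $C^3(\TT)$. Let $h_+\in A(\DD)\cap C^\infty(\TT)$ satisfy $\re h_+=\re h$ and $h_+(0)\in\RR$. Then $h-h_+$ is purely imaginary and small in $C^1$. So $y:=\bar\lambda e^{h-h_+}$ and $f:=e^{\ell-h_+}$ are as required.

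Apply this to two arcs $J_1,J_2$ covering $\TT$. We obtain $y_i,f_i$ such that the functions $d_i:=y_i-f_i$ satisfy $d_1d_2=0$. Write $i':=3-i$. For a large integer $K$, let $c_i$ be the Riesz projection of $d_iy_{i'}^{-K}$; it is smooth and belongs to $A(\DD)$. Since $\eta_{i'}'>0$, repeated integration by parts shows that the Fourier coefficient of $d_iy_{i'}^{-K}$ of index $-l$, $l\geq 1$, is $O((K+l)^{-9})$. Hence, uniformly on $\TT$,
\begin{equation}\label{est}
f_i+c_iy_{i'}^K=y_i+O(K^{-8}),\qquad c_i=O(1),\qquad c_1c_2=O(K^{-8}).
\end{equation}

Fix $\lambda\in\TT$. On the disc $|z-y_1|\leq K^{-3}$ we have $f_2+c_2z^K=y_2+O(K^{-2})$. The map
$$
z\mapsto f_1+c_1(f_2+c_2z^K)^K
$$
therefore has derivative $O(K^2|c_1c_2|)=O(K^{-6})$ on this disc. It moves the center by $O(K^{-7})$. For large $K$, the contraction principle gives $z_1,z_2\in C(\TT)$ with
$$
z_i=f_i+c_iz_{i'}^K,\qquad z_i=y_i+O(K^{-2}).
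$$

Let $\kappa_1,\ldots,\kappa_K$ be the $K$-th roots of $2$, and set
$$
\gamma_i:=1-\tfrac12z_i^K,\qquad \gamma_{ij}:=\frac1{\kappa_j-z_i},\qquad i\in\{1,2\},\ j\in\{1,\ldots,K\}.
$$
Since $|\kappa_j|\geq 1+K^{-1}\log 2$, we have $|z_i|<|\kappa_j|$ and $\gamma_{ij}=O(K)$. These functions solve the system
$$
\frac1{\gamma_i}=\sum_{j=1}^K\frac{\kappa_j}K\gamma_{ij},\qquad
\frac1{\gamma_{ij}}=\kappa_j-f_i-2c_i+2c_i\gamma_{i'}.
$$
The only nonzero entries of its stability matrix are $N_{i,ij}=O(K^{-1})$ and $N_{ij,i'}=O(K^2|c_i|)$. By \eqref{est},
$$
\rho(N)^4=\prod_{i=1}^2\sum_{j=1}^KN_{i,ij}N_{ij,i'}=O(K^4|c_1c_2|)=O(K^{-4}).
$$
This gives (i) for large $K$. Property (ii) holds because $\re\gamma_i>0$ and $\re(\kappa_j\gamma_{ij})>0$. Finally, $\gamma_1-1=-z_1^K/2$ has winding number $-K$, so $\gamma_1\notin A(\DD)$. Thus (iii) holds with $o=1$.
\end{proof}

Properties (ii) and (iii) are preserved under small uniform perturbations of $\gamma$. We now make the coefficients affine in $\lambda$, and join all the equations into one continuous family.

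\begin{proposition}\label{family}
There are a finite set $X$, points $t_x\in[-1,1]$, continuous functions $c,s_y:[-1,1]\to\CC$, and functions $\gamma_x\in C(\TT)$ such that
\begin{enumerate}
\item[(i)] $\psi(\lambda,t):=c(t)-\lambda-\sum_ys_y(t)\gamma_y(\lambda)$ has no zeros on $\TT\times[-1,1]$;
\item[(ii)] $\gamma_x(\lambda)=1/\psi(\lambda,t_x)$ for all $x\in X$;
\item[(iii)] the matrix $\big[\,|\gamma_x(\lambda)|^2|s_y(t_x)|\,\big]_{x,y}$ has spectral radius less than $1$ for all $\lambda\in\TT$;
\item[(iv)] for some $o\in X$, we have $\re\gamma_o>0$ and $\gamma_o\notin A(\DD)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start from the system of Lemma \ref{seed}, with index set $X_0$.

{\bf Step I.} We make the coefficients $s_{xy}$ constant. Given $\delta>0$, choose an invertible $\theta_{xy}\in A(\DD)$ with $|s_{xy}|<|\theta_{xy}|<|s_{xy}|+\delta$ on $\TT$. By Rouch\'e's theorem, the functions $(s_{xy}\pm\theta_{xy})/2$ are invertible in $A(\DD)$. Write them as $\alpha_e^{-2}$, where $e=(x,y,\pm)$ and $\alpha_e\in A(\DD)$ is invertible. Then
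$$
\sum_\pm\alpha_e^{-2}=s_{xy},\qquad \sum_\pm|\alpha_e|^{-2}\leq 2|s_{xy}|+\delta\quad\text{on }\TT.
$$
Fix $\delta$ so small that the matrix $\big[\,|\gamma_x|^2\sum_\pm|\alpha_e|^{-2}\big]_{x,y}$ has spectral radius less than $1$ on $\TT$. This is possible by Lemma \ref{seed}(i).

For $\epsilon>0$, adjoin the triples $e$ as new indices and consider the system
\begin{equation}\label{sys2}
\frac1{\gamma_x}=\phi_x-\frac1\epsilon\sum_{y,\pm}\big(\gamma_e-\alpha_e^{-1}\big),\qquad
\frac1{\gamma_e}=\alpha_e-\epsilon\gamma_y,\qquad e=(x,y,\pm).
\end{equation}
Eliminating $\gamma_e$ turns the first equation into
$$
\frac1{\gamma_x}=\phi_x-\sum_{y,\pm}\frac{\gamma_y}{\alpha_e(\alpha_e-\epsilon\gamma_y)},
$$
which tends to the original one as $\epsilon\to 0$. By Lemma \ref{pers}, for small $\epsilon$ the system \eqref{sys2} has a solution close to the original one on $X_0$, with $\gamma_e$ close to $\alpha_e^{-1}$. Its stability matrix is bipartite, and the block of its square indexed by $X_0$ is $\big[\,|\gamma_x|^2\sum_\pm|\gamma_e|^2\big]_{x,y}$. So this solution is stable. Fix $\epsilon$ so small that, in addition, $\epsilon|\gamma_y|<|\alpha_e|$ on $\TT$, and properties (ii) and (iii) of Lemma \ref{seed} persist on $X_0$.

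From now on, $\phi_x$, $s_{xy}$ and $\gamma_x$, with $x,y\in X_1$, denote the data of \eqref{sys2} written in the form \eqref{sys}. The $s_{xy}$ are constants.

{\bf Step II.} We join the equations. Let $\cU$ be the set of pairs $(\phi,s)\in A(\DD)\times\CC^{X_1}$ such that $\phi-\sum_ys_y\gamma_y$ has no zeros on $\TT$. The invertible group of $A(\DD)$ is path connected, so all pairs $(\phi,0)$ with $\phi$ invertible lie in one path component of $\cU$.

This component contains every row $(\phi_x,s_{x\cdot})$. For a new index $e$, shrink $s_{e\cdot}$ linearly to $0$. For $x\in X_0$, the function $1/\gamma_x$ has values in a half-plane. We can therefore move within $\cU$ by adding to $\phi_x$ a large constant in the direction of the inner normal, and then shrink the remaining terms linearly to $0$.

Consequently, there is a path $(\phi(t),s(t))$, $t\in[0,1]$, in $\cU$ which starts at $(2-\lambda,0)$ and passes through each $(\phi_x,s_{x\cdot})$ at some time $t_x$.

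{\bf Step III.} We make $\phi(t)$ affine in $\lambda$. The functions $(\beta-\lambda)^{-1}$, $2<\beta<3$, span a dense subspace of $A(\DD)$, since a measure annihilating them annihilates all polynomials. By piecewise linear interpolation in $t$, we can approximate $\phi(t)$, uniformly in $t$ and $\lambda$, by finite sums
$$
2-\lambda-\sum_l\frac{s_l(t)}{\beta_l-\lambda},\qquad 2<\beta_l<3,
$$
where the $s_l$ are continuous and $s_l(0)=0$. Replace $\phi(t)$ by such an approximation. If it is close enough, Lemma \ref{pers} gives a stable solution of the perturbed system which is close to the previous one. Property (iv) persists, and by compactness so does the absence of zeros along the path.

Finally, adjoin the indices $l$, with $\gamma_l:=(\beta_l-\lambda)^{-1}$ and $t_l:=2-\beta_l$. Put $c(t):=2$ for $t\geq 0$ and $c(t):=2-t$ for $t<0$. Extend all the functions $s_y$ by zero for $t<0$. The new rows of the stability matrix vanish, so its spectral radius is unchanged. Properties (i)--(iv) follow.
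\end{proof}

\begin{theorem}\label{widom}
For every $n\geq 2$, there is a multi-Toeplitz operator $T$ on $F^2(H_n)$ with polynomial symbol such that $\sigma(T)$ is disjoint from $\TT$ and meets both components of $\CC\setminus\TT$.
\end{theorem}

\begin{proof}
Take the data of Proposition \ref{family}, with $X=\{1,\ldots,d\}$. Regard $c$ and $s_y$ as functions of $\zeta\in\TT$ through $t=\re\zeta$, and choose $\zeta_x\in\TT$ with $\re\zeta_x=t_x$. For each $\lambda$, the function $\zeta\mapsto\psi(\lambda,\re\zeta)$ has no zeros and has winding number $0$.

Write $s_y=a_y\bar b_y$, where $a_y,b_y$ are continuous and $|a_y|=|b_y|=|s_y|^{1/2}$. Approximate $c,a_y,b_y$ by trigonometric polynomials, and multiply $a_y$ and $b_y$ by the same high power of $\zeta$. By Lemma \ref{pers}, after a small change of $\gamma$ we may assume the following. The function $c$ is a trigonometric polynomial, and $a_y,b_y$ are analytic polynomials. The symbols
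$$
\psi_{\lambda,m}:=c-\lambda-\sum_ym_y\bar b_ya_y
$$
have no zeros and winding number $0$ for $(\lambda,m)$ in a closed tube about the graph of $\gamma$. We have $\gamma_x(\lambda)=1/\psi_{\lambda,\gamma(\lambda)}(\zeta_x)$, the three matrices
$$
\big[\gamma_x^2\,\overline{b_y(\zeta_x)}a_y(\zeta_x)\big],\qquad
\big[\,|\gamma_xa_y(\zeta_x)|^2\big],\qquad \big[\,|\gamma_xb_y(\zeta_x)|^2\big]
$$
have spectral radius less than $1$ on $\TT$, and Proposition \ref{family}(iv) still holds.

The classical Toeplitz operators $T_{\psi_{\lambda,m}}$ are invertible (see \cite{Dou}), with inverses uniformly bounded on the tube. Let
$$
\xi_x(\zeta):=k^{-1/2}\sum_{l=0}^{k-1}(\bar\zeta_x\zeta)^l.
$$
Then $|\xi_x|^2$ is a Fej\'er kernel centered at $\zeta_x$. So $\|(\varphi-\varphi(\zeta_x))\xi_x\|_2\to 0$ as $k\to\infty$, uniformly for $\varphi$ in compact subsets of $C(\TT)$. Hence, uniformly for $\psi=\psi_{\lambda,m}$,
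\begin{equation}\label{loc}
\big\|T_\psi^{-1}\xi_x-\psi(\zeta_x)^{-1}\xi_x\big\|_2\to 0,\qquad
\big\|T_{\bar\psi}^{-1}\xi_x-\overline{\psi(\zeta_x)}^{\,-1}\xi_x\big\|_2\to 0.
\end{equation}
Apply Lemma \ref{pers} to the maps $m\mapsto\big(\ip{T_{\psi_{\lambda,m}}^{-1}\xi_x}{\xi_x}\big)_x$. For large $k$, we obtain a continuous function $m(\lambda)$, close to $\gamma(\lambda)$, such that
\begin{equation}\label{self}
m_x(\lambda)=\ip{T_\psi^{-1}\xi_x}{\xi_x},\qquad \psi:=\psi_{\lambda,m(\lambda)}.
\end{equation}
By \eqref{loc}, we can fix $k$ so large that the matrices
$$
N_a(\lambda):=\big[\,\|a_yT_\psi^{-1}\xi_x\|_2^2\big]_{x,y},\qquad
N_b(\lambda):=\big[\,\|b_yT_{\bar\psi}^{-1}\xi_x\|_2^2\big]_{x,y}
$$
have spectral radius less than $1$ on $\TT$, while $\re m_o>0$ and $m_o\notin A(\DD)$.

Define
$$
P:=\sum_x\xi_x(S_1)V_xa_x(S_1),\qquad Q:=\sum_x\xi_x(S_1)V_xb_x(S_1),\qquad T:=\Pi(T_c)+P+Q^*.
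$$
Then $T$ is a multi-Toeplitz operator with polynomial symbol. Fix $\lambda\in\TT$ and put $\Psi:=\Pi(T_\psi)$. By \eqref{V} and \eqref{self},
$$
Q^*\Psi^{-1}P=\sum_xm_x(\lambda)\Pi(T_{\bar b_xa_x})=\Pi(T_c)-\lambda-\Psi.
$$
Therefore
\begin{equation}\label{fact}
T-\lambda=(I+Q^*\Psi^{-1})\,\Psi\,(I+\Psi^{-1}P).
\end{equation}
Let $Z:=\Psi^{-1}P$ and $E_x:=\Pi(T_{|a_x|^2})$. Again by \eqref{V},
$$
Z^*Z=\sum_x\|T_\psi^{-1}\xi_x\|_2^2\,E_x,\qquad Z^*E_yZ=\sum_xN_a(\lambda)_{xy}E_x.
$$
So $\|Z^{l+1}\|^2=O(\|N_a(\lambda)^l\|)$, and $\rho(Z)<1$. The same argument with $N_b$ gives $\rho((\Psi^*)^{-1}Q)<1$. All three factors in \eqref{fact} are thus invertible, and $\sigma(T)\cap\TT=\emptyset$.

The subspace $H^2\otimes\Omega$ reduces the range of $\Pi$ and is annihilated by each $V_x^*$. So $Q^*\Psi^{-1}$ and $P^*(\Psi^*)^{-1}$ vanish on it. By \eqref{fact}, the compression of $(T-\lambda)^{-1}$ to this subspace is $T_\psi^{-1}$. In particular, with $h:=\xi_o(S_1)\Omega$,
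$$
m_o(\lambda)=\ip{(T-\lambda)^{-1}h}{h},\qquad\lambda\in\TT.
$$
If $\sigma(T)$ did not meet $\DD$, then $m_o$ would belong to $A(\DD)$. If $\sigma(T)$ were contained in $\DD$, then $m_o$ would extend holomorphically to the exterior of the disc and vanish at infinity. It would then have mean zero on $\TT$, contrary to $\re m_o>0$. So $\sigma(T)$ meets both components of $\CC\setminus\TT$.
\end{proof}

The example carries over to every weight considered in Proposition \ref{weighted}.

\begin{corollary}
For all $n\geq 2$ and $m\geq 1$, there is a weighted multi-Toeplitz operator on $F^2(H_n)$ with disconnected essential spectrum.
\end{corollary}

\begin{proof}
Let $T$ be as in Theorem \ref{widom}. By Proposition \ref{weighted} with $m=1$, we have $\sigma_e(T)=\sigma(T)$. Multiply the matrix entries of $T$ by the weights $\tau(|\omega|,|\gamma|)$. Since the symbol is a polynomial and $\tau(k+l,k)\to 1$ for each fixed $l$, the resulting weighted multi-Toeplitz operator is a compact perturbation of $T$.
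\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} {\sc O.~Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger}, Quadratic vector equations on complex upper half-plane, {\it Mem. Amer. Math. Soc.} {\bf 261} (2019), no. 1261.

\bibitem{AD} {\sc N.~Aronszajn and W.F.~Donoghue}, On exponential representations of analytic functions in the upper half-plane with positive imaginary part, {\it J. Analyse Math.} {\bf 5} (1956/57), 321--388.

\bibitem{BH} {\sc A.~Brown and P.R.~Halmos}, Algebraic properties of Toeplitz operators, {\it J. Reine Angew. Math.} {\bf 213} (1963/64), 89--102.

\bibitem{CMR} {\sc J.A.~Cima, A.L.~Matheson, and W.T.~Ross}, {\it The Cauchy transform}, Amer. Math. Soc., Providence, 2006.

\bibitem{Co} {\sc L.A.~Coburn}, Weyl's theorem for nonnormal operators, {\it Michigan Math. J.} {\bf 13} (1966), 285--288.

\bibitem{DP} {\sc K.R.~Davidson and D.R.~Pitts}, Invariant subspaces and hyper-reflexivity for free semigroup algebras, {\it Proc. London Math. Soc.} {\bf 78} (1999), 401--430.

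\bibitem{Dou} {\sc R.G.~Douglas}, {\it Banach algebra techniques in operator theory}, second edition, Springer-Verlag, New York, 1998.

\bibitem{GPT} {\sc P.~G\'erard, A.~Pushnitski, and S.~Treil}, An inverse spectral problem for non-compact Hankel operators with simple spectrum, {\it J. Anal. Math.} {\bf 154} (2024).

\bibitem{HW} {\sc P.~Hartman and A.~Wintner}, The spectra of Toeplitz's matrices, {\it Amer. J. Math.} {\bf 76} (1954), 867--882.

\bibitem{I} {\sc R.S.~Ismagilov}, The spectrum of Toeplitz matrices, {\it Dokl. Akad. Nauk SSSR} {\bf 149} (1963), 769--772.

\bibitem{JM} {\sc M.T.~Jury and R.T.W.~Martin}, Lebesgue decomposition of non-commutative measures, arXiv:1910.09965.

\bibitem{Ka} {\sc T.~Kato}, {\it Perturbation theory for linear operators}, second edition, Springer-Verlag, Berlin, 1976.

\bibitem{KLW} {\sc M.~Keller, D.~Lenz, and S.~Warzel}, On the spectral theory of trees with finite cone type, {\it Israel J. Math.} {\bf 194} (2013), 107--135.

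\bibitem{Ken1} {\sc M.~Kennedy}, Wandering vectors and the reflexivity of free semigroup algebras, {\it J. Reine Angew. Math.} {\bf 653} (2011), 47--73.

\bibitem{Ken2} {\sc M.~Kennedy}, The structure of an isometric tuple, {\it Proc. Lond. Math. Soc.} {\bf 106} (2013), 1157--1177.

\bibitem{LO} {\sc I.~Louhichi and A.~Olofsson}, Characterizations of Bergman space Toeplitz operators with harmonic symbols, {\it J. Reine Angew. Math.} {\bf 617} (2008), 1--26.

\bibitem{MS} {\sc G.~McDonald and C.~Sundberg}, Toeplitz operators on the disc, {\it Indiana Univ. Math. J.} {\bf 28} (1979), 595--611.

\bibitem{MPT} {\sc A.V.~Megretskii, V.V.~Peller, and S.R.~Treil}, The inverse spectral problem for self-adjoint Hankel operators, {\it Acta Math.} {\bf 174} (1995), 241--309.

\bibitem{Po1} {\sc G.~Popescu}, Multi-analytic operators and some factorization theorems, {\it Indiana Univ. Math. J.} {\bf 38} (1989), 693--710.

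\bibitem{Po2} {\sc G.~Popescu}, Multi-analytic operators on Fock spaces, {\it Math. Ann.} {\bf 303} (1995), 31--46.

\bibitem{Po3} {\sc G.~Popescu}, Noncommutative transforms and free pluriharmonic functions, {\it Adv. Math.} {\bf 220} (2009), 831--893.

\bibitem{Po4} {\sc G.~Popescu}, Brown-Halmos characterization of multi-Toeplitz operators associated with noncommutative poly-hyperballs, arXiv:2001.11392.

\bibitem{R1} {\sc M.~Rosenblum}, The absolute continuity of Toeplitz's matrices, {\it Pacific J. Math.} {\bf 10} (1960), 987--996.

\bibitem{R2} {\sc M.~Rosenblum}, A concrete spectral theory for self-adjoint Toeplitz operators, {\it Amer. J. Math.} {\bf 87} (1965), 709--718.

\bibitem{Si} {\sc B.~Simon}, {\it Trace ideals and their applications}, second edition, Amer. Math. Soc., Providence, 2005.

\bibitem{SZ} {\sc C.~Sundberg and D.~Zheng}, The spectrum and essential spectrum of Toeplitz operators with harmonic symbols, {\it Indiana Univ. Math. J.} {\bf 59} (2010), 385--394.

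\bibitem{W} {\sc H.~Widom}, On the spectrum of a Toeplitz operator, {\it Pacific J. Math.} {\bf 14} (1964), 365--375.

\end{thebibliography}

\end{document}
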